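\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\rng}{\mathsf{r}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\osupp}{\mathrm{supp}^\circ}
\newcommand{\csupp}{\overline{\mathrm{supp}}}

\begin{document}

\title{Cartan semigroups and groupoids of partial isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05 (primary), 22A22 (secondary)}
\keywords{Cartan semigroup, twisted groupoid C*-algebra, bidual}

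\begin{abstract}
We give a short proof of the theorem of Bice, Clark, Lin and McCormick that every C*-algebra with a Cartan semigroup is a twisted groupoid C*-algebra. The twist is found inside the bidual, as a groupoid of partial isometries, so neither ultrafilters nor germs are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Twisted \'etale groupoids provide coordinates for C*-algebras, much as matrix units do for matrix algebras. Which C*-algebras have such coordinates? For reduced C*-algebras of effective groupoids, Kumjian \cite{Kumjian} and Renault \cite{Renault} answered this in terms of Cartan subalgebras. Bice, Clark, Lin and McCormick \cite{BCLM} then removed both restrictions by replacing the normalisers of a Cartan subalgebra with a \emph{Cartan semigroup}. An algebraic counterpart of their work has since appeared in \cite{BCLN}.

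The proof in \cite{BCLM} takes up Sections 4--11 of that paper. It develops restriction and domination relations on the semigroup, forms a groupoid of ultrafilters with the help of results from \cite{Bice2022,Bice2023,BC}, and obtains the twist by dividing each ultrafilter into equivalence classes. Our aim is to give a direct proof of the same result, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{BCLM}}]\label{Main}
Suppose $N$ is a Cartan semigroup in a C*-algebra $A$, with semi-Cartan subalgebra $B$ and stable expectation $E:A\twoheadrightarrow B$. Then there is a twist $q:\Sigma\twoheadrightarrow G$ and an isomorphism $\Psi$ of $A$ onto a twisted groupoid C*-algebra $C=\cl(C_c(\Sigma;G))$ with the following properties.
\begin{enumerate}
\item\label{MainSummable} When $N$ is summable, $\Psi(N)=\cl(N_c(\Sigma;G))$.
\item\label{MainFaithful} When $E$ is faithful, $C=C^*_r(\Sigma;G)$.
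\end{enumerate}
\end{thm}

The idea comes from the monomial matrices in $M_k$. Multiplying one of these by a minimal diagonal projection leaves a scalar multiple of a matrix unit, and the multiples of norm one form the twist. In general $B$ need not have any minimal projections, but $B^{**}$ has one for each point of the spectrum $X$ of $B$. So we take
\[\Sigma=\{nx:n\in N,\ x\in X\text{ and }\|nx\|=1\}\subseteq A^{**}.\]
The product, inverse and circle action are then the product, adjoint and scalar multiplication of $A^{**}$, and there is no need to check that they are well defined. The expectation gives each $a\in A$ a `matrix entry' $\hat a(e)$ at each $e\in\Sigma$. The key point is Lemma~\ref{Key}, which says that $n\in N$ has a non-zero entry at $e$ only if $ne^*e$ is a multiple of $e$. The convolution formula, the continuity of the groupoid operations and the Hausdorff and \'etale properties all follow from this in a few lines.

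Several ingredients come from earlier work. The formula for $\hat a$ is that of Kumjian and Renault. Topologising a twist by these functions amounts to viewing it as a set of functionals with the weak* topology. This viewpoint goes back to \cite{Kumjian} and was developed by Donsig and Pitts \cite{DP}, and later in \cite{BFPR} and \cite{Pitts}. These are the closest precedents for our method. Indeed, partial isometries in the bidual also appear in \cite{DP}, in whose terminology the elements of $\Sigma$ are minimal intertwiners. A different construction of twists over non-effective groupoids, using germs, is due to Buss and Exel \cite{BE}. The two lemmas in Section~\ref{sec:Cartan} are extracted from \cite{BCLM}, and the final steps (a partition of unity and a Hilbert module argument) are standard ones that are also used there. We include all of these arguments, so the proof of Theorem~\ref{Main} relies only on textbook facts.

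After recalling these facts in Section~\ref{sec:Prelim}, we collect what we need about Cartan semigroups in Section~\ref{sec:Cartan}. We construct $\Sigma$ in Section~\ref{sec:Groupoid}, topologise it in Section~\ref{sec:Twist} and finish the proof in Section~\ref{sec:Rep}. Section~\ref{sec:Recovery} is a supplement, showing that our twist is isomorphic to the one in \cite{BCLM}.

\section{Preliminaries}\label{sec:Prelim}

\subsection{C*-Algebras and Biduals}

Our reference here is \cite{Blackadar}. Define $h_k:\mathbb{R}_+\to[0,1]$ by $h_k(t)=\min(1,\max(0,kt-1))$, so $h_k$ is $0$ on $[0,1/k]$ and $1$ on $[2/k,\infty)$. For any element $a$ of a C*-algebra $A$, the C*-identity gives $\|a-ah_k(a^*a)\|^2\leq2/k$, so
\begin{equation}\label{Approx}
ah_k(a^*a)\to a.
\end{equation}

The bidual $A^{**}$ is a von Neumann algebra in which $A$ is weak*-dense, and its product is separately weak*-continuous. The bidual of a C*-subalgebra $B\subseteq A$ is identified with the weak*-closure of $B$ in $A^{**}$. An \emph{expectation} $E:A\twoheadrightarrow B$ is a contractive linear projection onto $B$. By Tomiyama's theorem, $E$ is a positive $B$-bimodule map. Its weak*-continuous extension $A^{**}\to B^{**}$, which we also call $E$, is therefore a $B^{**}$-bimodule map fixing $B^{**}$.

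Now say $B=C_0(X)$ is commutative. The points of $X$ correspond to the weak*-continuous characters of $B^{**}$ and hence, by taking supports, to the minimal projections of $B^{**}$. \emph{We identify each $x\in X$ with its minimal projection.} Thus, for $b\in B$ and distinct $x,y\in X$,
\[bx=xb=b(x)x,\qquad xB^{**}=\CC x\qquad\text{and}\qquad xy=0.\]
The topology on $X$ is always the Gelfand topology.

\subsection{Twists}

We write $\src$ and $\rng$ for the source and range maps of a groupoid $G$. A \emph{bisection} is a subset $K$ on which both are injective, i.e.\ with $K^{-1}K\cup KK^{-1}\subseteq G^{(0)}$. A topological groupoid is \emph{\'etale} if $\src:G\to G^{(0)}$ is a local homeomorphism, in which case the open bisections form a basis closed under products and inverses (see \cite{Sims}). Our remaining conventions are those of \cite[\S2]{BCLM}.

\begin{definition}
Let $\Sigma$ be a Hausdorff topological groupoid on which $\T$ acts freely and continuously, with $t(ef)=(te)f=e(tf)$ for $t\in\T$ and $(e,f)\in\Sigma^{(2)}$. Let $G$ be a locally compact Hausdorff \'etale groupoid. A continuous open surjective homomorphism $q:\Sigma\twoheadrightarrow G$ is a \emph{twist} if its fibres are the $\T$-orbits.
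\end{definition}

Whenever a compact group acts continuously on a Hausdorff space, the orbit space is Hausdorff and the orbit map is open and proper (see \cite[\S I.3]{Bredon}). In particular, twists are proper maps.

\subsection{Twisted Groupoid C*-Algebras}

For a continuous function $\phi$, let $\osupp(\phi)$ be the set where $\phi\neq0$ and let $\csupp(\phi)$ be its closure. Given a twist, $C_c(\Sigma;G)$ consists of those $\phi\in C_c(\Sigma)$ with $\phi(te)=\overline{t}\phi(e)$, for all $t\in\T$ and $e\in\Sigma$. It is a *-algebra, with involution and convolution determined by
\begin{equation}\label{Operations}
\phi^*(f)=\overline{\phi(f^{-1})}\qquad\text{and}\qquad(\phi^*\psi)(f)=\sum_e\overline{\phi(e)}\psi(ef),
\end{equation}
where $e$ runs over representatives of the $\T$-orbits in $\src^{-1}\{\rng(f)\}$. We put
\[N_c(\Sigma;G):=\{\phi\in C_c(\Sigma;G):q(\csupp(\phi))\text{ is a bisection}\}.\]
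As $q$ is proper, it makes no difference whether compactness is required here of $\csupp(\phi)$ or, as in \cite{BCLM}, of its image.

The \emph{diagonal map} $D$ multiplies a function on $\Sigma$ by the characteristic function of the clopen set $q^{-1}(G^{(0)})$. A \emph{twisted groupoid C*-algebra} is a completion of $C_c(\Sigma;G)$ in a C*-norm for which $D$ is contractive. The \emph{reduced} C*-algebra $C^*_r(\Sigma;G)$ is the completion in the norm
\[\|\phi\|_r:=\sup\{\|D(\psi^*\phi^*\phi\psi)\|_\infty^{1/2}:\psi\in C_c(\Sigma;G)\text{ and }\|D(\psi^*\psi)\|_\infty\leq1\}.\]

\section{Cartan Semigroups}\label{sec:Cartan}

\begin{definition}[{\cite[Definitions 3.1 and 3.2]{BCLM}}]
A \emph{Cartan semigroup} in a C*-algebra $A$ is a closed *-subsemigroup $N$ with dense span such that
\begin{enumerate}
\item the C*-algebra $B$ generated by $\{n^*n:n\in N\}$ is commutative and contained in $N$, and
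\item some expectation $E:A\twoheadrightarrow B$ satisfies
\begin{equation}\label{Stable}\tag{Stable}
E(n)n^*\in B,\quad\text{for all }n\in N.
\end{equation}
\end{enumerate}
Here $B$ is the \emph{semi-Cartan subalgebra} and $E$ is a \emph{stable expectation}. If $m+n\in N$ whenever $m,n\in N$ and $m^*n,mn^*\in B$, then $N$ is \emph{summable}.
\end{definition}

\begin{center}
\textbf{From now on we fix $A$, $N$, $B=C_0(X)$ and $E$ as in this definition.}
\end{center}

We need just two lemmas about $N$. For the first, compare \cite[Lemmas 4.1 and 5.5 and Proposition 6.2]{BCLM}.

\begin{lemma}\label{Basics}
For every $n\in N$,
\begin{enumerate}
\item\label{Normal} $nBn^*\subseteq B$,
\item\label{Fixed} $nE(n)^*=E(n)E(n)^*$, and
\item\label{Difference} $\CC n\subseteq N$ and $n-E(n)\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{Normal} The elements $bb^*$, for $b\in B$, span $B$, and $(nb)(nb)^*\in B$ because $(nb)^*\in N$.

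\eqref{Fixed} Taking adjoints in \eqref{Stable} shows that $nE(n)^*$ lies in $B$, so it equals its image under $E$, which is $E(n)E(n)^*$.

\eqref{Difference} The linear subspace $\cl(nB)$ lies in $N$ and contains $n$, by \eqref{Approx}. It suffices to show that it also contains $c=E(n)$. By \eqref{Fixed}, $(n-c)c^*c=0$ and hence $(n-c)h_k(c^*c)=0$. Thus $c=\lim_kch_k(c^*c)=\lim_knh_k(c^*c)\in\cl(nB)$.
\end{proof}

The second lemma stands in for faithfulness of $E$. The induction is the one used in the proof of \cite[Theorem 11.10]{BCLM}.

\begin{lemma}\label{Faithful}
If $a\in\spn(N)$ and $E(n^*a)=0$, for all $n\in N$, then $a=0$.
\end{lemma}

\begin{proof}
As $\CC N\subseteq N$, we can write $a=n_1+\dots+n_k$ with each $n_i\in N$. We use induction on $k$, the case $k=0$ being trivial. For each $j$, the element $n_j^*a$ satisfies the same hypothesis as $a$. As $E(n_j^*a)=0$ and $n_j^*n_j\in B$,
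\[n_j^*a=n_j^*a-E(n_j^*a)=\sum_{i\neq j}\big(n_j^*n_i-E(n_j^*n_i)\big).\]
This is a sum of $k-1$ elements of $N$, by Lemma~\ref{Basics}\eqref{Difference}, so $n_j^*a=0$. Summing over $j$ yields $a^*a=0$.
\end{proof}

\section{The Groupoid}\label{sec:Groupoid}

Working in $A^{**}$, we define
\[\Sigma:=\{nx:n\in N,\ x\in X\text{ and }\|nx\|=1\}.\]
Note $X\subseteq\Sigma$, as $x=bx$ for any $b\in B$ with $b(x)=1$. For all $n\in N$ and $x\in X$,
\[(nx)^*(nx)=(n^*n)(x)\,x\qquad\text{and hence}\qquad\|nx\|^2=(n^*n)(x).\]
As $\CC N\subseteq N$, we see that $\T\Sigma=\Sigma$ and that every $nx$ is a scalar multiple of some $e\in\Sigma$ with $e^*e=x$.

\begin{prop}\label{Groupoid}
Under the product of $A^{**}$, $\Sigma$ is a groupoid with unit space $X$, where
\[\src(e)=e^*e,\qquad\rng(e)=ee^*\qquad\text{and}\qquad e^{-1}=e^*.\]
\end{prop}

\begin{proof}
The partial isometries of $A^{**}$ form a groupoid in this way, so we only need to show that $\Sigma$ is a subgroupoid with units $X$. Take $e=nx\in\Sigma$. Then $e^*e=x$, so $e$ is a partial isometry and $y:=ee^*=nxn^*$ is a non-zero projection. By Lemma~\ref{Basics}\eqref{Normal} and weak*-continuity, $nB^{**}n^*$ and $n^*B^{**}n$ lie in $B^{**}$. Thus $y\in B^{**}$ and
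\[yB^{**}y=e(xn^*B^{**}nx)e^*\subseteq e(\CC x)e^*=\CC y,\]
so $y\in X$. Also $yn=nxn^*n=e$, so $e^*=n^*y\in\Sigma$. Lastly, any $f\in\Sigma$ with $f^*f=y$ has the form $my$ with $m\in N$, and then $fe=mnx$ is a partial isometry with source $x$, so $fe\in\Sigma$.
\end{proof}

For $a\in A$ and $e\in\Sigma$, we have $E(e^*a)=\src(e)E(e^*a)\in\CC\src(e)$. So we can define $\hat a:\Sigma\to\CC$ by
\[E(e^*a)=\hat a(e)\src(e),\qquad\text{i.e.}\qquad\hat a(nx)=E(n^*a)(x)\quad\text{when }nx\in\Sigma.\]
The map $a\mapsto\hat a$ is linear and, for $t\in\T$, $b\in B$ and $x\in X$, the definition gives
\begin{equation}\label{Immediate}
\hat a(te)=\overline{t}\hat a(e),\qquad\widehat{ab}(e)=\hat a(e)b(\src(e))\qquad\text{and}\qquad\hat a(x)=E(a)(x).
\end{equation}
On $N$, these functions can be described without mentioning $E$.

\begin{lemma}\label{Key}
For $n\in N$, $e\in\Sigma$ and $\lambda\in\CC\setminus\{0\}$,
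\[\tag{Monomial}\hat n(e)=\lambda\qquad\Leftrightarrow\qquad\rng(e)\,n\,\src(e)=\lambda e\qquad\Leftrightarrow\qquad n\,\src(e)=\lambda e.\]
\end{lemma}

\begin{proof}
Write $e=mx$, with $m\in N$ and $x=\src(e)$, and let $y=\rng(e)=em^*$.

If $\hat n(e)=\lambda$ then $l=m^*n\in N$ satisfies $E(l)(x)=\lambda$. Multiplying the identity $lE(l)^*=E(l)E(l)^*$ of Lemma~\ref{Basics}\eqref{Fixed} on the right by $x/\overline{\lambda}$ yields $lx=\lambda x$. Thus $ynx=elx=\lambda e$.

Next say $ynx=\lambda e$. We know $nx$ is a multiple of some $f\in\Sigma$, and $ynx\neq0$ implies $y\,\rng(f)\neq0$. Distinct elements of $X$ are orthogonal, so $\rng(f)=y$ and $nx=ynx=\lambda e$.

Finally, if $nx=\lambda e$ then $\hat n(e)x=E(e^*n)x=E(e^*nx)=E(\lambda x)=\lambda x$.
\end{proof}

This already shows that $a\mapsto\hat a$ respects the operations in \eqref{Operations}.

\begin{cor}\label{Homomorphism}
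For $a,c\in\spn(N)$ and $f\in\Sigma$,
\[\widehat{a^*}(f)=\overline{\hat a(f^*)}\qquad\text{and}\qquad\widehat{a^*c}(f)=\sum_e\overline{\hat a(e)}\hat c(ef),\]
where $e$ runs over representatives of the $\T$-orbits in $\src^{-1}\{\rng(f)\}$ and only finitely many terms are non-zero.
\end{cor}

\begin{proof}
Everything is conjugate linear in $a$, so we may take $a=n\in N$. The middle condition of Lemma~\ref{Key} for $(n,f^*,\lambda)$ is the adjoint of the same condition for $(n^*,f,\overline{\lambda})$. So the two sides of the first formula agree when either is non-zero, and hence always.

For the second, let $y=\rng(f)$. If $ny=0$ then $nf=0$ and $\hat n$ vanishes on $\src^{-1}\{y\}$, by Lemma~\ref{Key}, so both sides are $0$. Otherwise, the same lemma shows that $\hat n$ is non-zero on exactly one orbit in $\src^{-1}\{y\}$, and that $ny=\hat n(e)e$ for each $e$ in this orbit. Then $nf=\hat n(e)ef$, so $E(f^*n^*c)=\overline{\hat n(e)}E((ef)^*c)$. In other words,
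\begin{equation}\label{OneTerm}
\widehat{n^*c}(f)=\overline{\hat n(e)}\hat c(ef)\qquad\text{whenever }\hat n(e)\neq0\text{ and }\src(e)=\rng(f),
\end{equation}
which is the required formula.
\end{proof}

\section{The Twist}\label{sec:Twist}

We give $\Sigma$ the weakest topology making $\hat n$ continuous, for all $n\in N$. Let $G:=\Sigma/\T$ with the quotient topology, and let $q:\Sigma\twoheadrightarrow G$ be the orbit map. Scalars in $\T$ are central and do not affect sources or ranges, so $G$ is a groupoid and $q$ is a homomorphism that is injective on $X$. We use $q$ to identify the sets $X$ and $G^{(0)}$. For $n\in N$, let
\[\Sigma_n:=\osupp(\hat n),\qquad G_n:=q(\Sigma_n)\qquad\text{and}\qquad X_n:=\{x\in X:(n^*n)(x)>0\},\]
and define $\sigma_n:X_n\to\Sigma$ by $\sigma_n(x)=nx/\|nx\|$. Lemma~\ref{Key} tells us that
\begin{equation}\label{Support}
\Sigma_n=\T\sigma_n(X_n).
\end{equation}
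In particular, the open sets $\Sigma_n$ cover $\Sigma$.

\begin{prop}\label{Twist}
The map $q:\Sigma\twoheadrightarrow G$ is a twist. Each $G_n$ is an open bisection which $\src$ maps homeomorphically onto $X_n$.
\end{prop}

\begin{proof}
Take $m,n\in N$, $b\in B$, $e\in\Sigma_n$ and $f\in\Sigma$ with $\rng(f)=\src(e)$. By \eqref{Immediate}, \eqref{OneTerm} and Lemma~\ref{Key} respectively,
\[b(\src(e))=\widehat{nb}(e)\big/\hat n(e),\qquad\hat m(ef)=\widehat{n^*m}(f)\big/\overline{\hat n(e)}\qquad\text{and}\qquad e=n\,\src(e)\big/\hat n(e).\]
The first formula shows that $\src:\Sigma\to X$ is continuous, and the second that the product is continuous. The first and third show that the values $(\hat m(e))_{m\in N}$ determine $\src(e)$ and then $e$, so $\Sigma$ is Hausdorff. The inverse is continuous by Corollary~\ref{Homomorphism}. The action of $\T$ is continuous by \eqref{Immediate}, and free because $0\notin\Sigma$.

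As $\T$ is compact, $q$ is open and $G$ is Hausdorff. So $q\times q$ restricts to an open map from $\Sigma^{(2)}=(q\times q)^{-1}(G^{(2)})$ onto $G^{(2)}$. The continuity of the product, the inverse and the map $\src$ to $X$ thus passes from $\Sigma$ to $G$.

The inclusion $X\to\Sigma$ and the maps $\sigma_n$ are continuous because, for $m\in N$,
\[\hat m(x)=E(m)(x)\qquad\text{and}\qquad\hat m(\sigma_n(x))=E(n^*m)(x)\big/\sqrt{(n^*n)(x)}.\]
So $q:X\to G^{(0)}$ is a homeomorphism, with inverse $\src$. Likewise, by \eqref{Support}, $q\circ\sigma_n$ is a homeomorphism from the open set $X_n$ onto the open set $G_n$, again with inverse $\src$. As the sets $G_n$ cover $G$, it follows that $G$ is \'etale and locally compact. Finally, $G_n^{-1}=G_{n^*}$ by Corollary~\ref{Homomorphism}, so $\rng$ is also injective on $G_n$.
\end{proof}

\section{The Representation}\label{sec:Rep}

It remains to examine the kernel and range of $a\mapsto\hat a$.

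\begin{lemma}\label{Injective}
The map $a\mapsto\hat a$ is injective on $\spn(N)$, and $\widehat{E(a)}=D(\hat a)$, for all $a\in A$.
\end{lemma}

\begin{proof}
Say $a\in\spn(N)$ and $\hat a=0$. For all $n\in N$ and $x\in X$, we have $nx\in\CC\Sigma$ and hence $xE(n^*a)=E((nx)^*a)=0$. Thus $E(n^*a)=0$, for all $n\in N$, so $a=0$ by Lemma~\ref{Faithful}.

Now take any $a\in A$ and let $b=E(a)\in N$. By \eqref{Immediate}, $\hat a$ and $\hat b$ agree on $\T X=q^{-1}(G^{(0)})$. And if $\hat b(e)\neq0$ then $e$ is a multiple of $b\,\src(e)\in\CC\src(e)$, by Lemma~\ref{Key}, so $e\in\T X$.
\end{proof}

\begin{lemma}\label{Surjective}
Every $\phi\in C_c(\Sigma;G)$ has the form $\hat n_1+\dots+\hat n_k$, for some $n_1,\dots,n_k\in N$ with $\osupp(\hat n_i)\subseteq\osupp(\phi)$.
\end{lemma}

\begin{proof}
The compact set $K=q(\csupp(\phi))$ is covered by finitely many sets $G_n$. Multiplying $\phi$ by the members of a subordinate partition of unity (composed with $q$), we may assume that $K\subseteq G_n$ for a single $n\in N$. Then $\phi/\hat n$ is continuous and $\T$-invariant on $\Sigma_n$, so it descends to a continuous function on $G_n$ vanishing outside $K$. By Proposition~\ref{Twist}, this function is $b\circ\src$, for some $b\in C_c(X_n)\subseteq B$. By \eqref{Immediate}, $\phi=\widehat{nb}$ on $\Sigma_n$, and both sides vanish elsewhere.
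\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let
\[A_c:=\{a\in\spn(N):\hat a\in C_c(\Sigma;G)\}.\]
By Corollary~\ref{Homomorphism}, $A_c$ is a *-subalgebra of $A$ and $a\mapsto\hat a$ is a *-homomorphism from $A_c$ to $C_c(\Sigma;G)$. It is bijective, by Lemmas~\ref{Injective} and~\ref{Surjective}.

Given $n\in N$, let $n_k=nh_k(n^*n)\in N$. By \eqref{Immediate} and \eqref{Support}, $\hat n_k$ vanishes outside the compact set $\T\sigma_n(\{x\in X:(n^*n)(x)\geq1/k\})$, whose image under $q$ lies in the bisection $G_n$. Together with \eqref{Approx}, this gives
\begin{equation}\label{Dense}
\hat n_k\in N_c(\Sigma;G)\qquad\text{and}\qquad n_k\to n.
\end{equation}
As $N$ has dense span, $A_c$ is therefore dense in $A$. So $a\mapsto\hat a$ extends from $A_c$ to an isomorphism $\Psi$ of $A$ onto the completion $C$ of $C_c(\Sigma;G)$ in the C*-norm $\|\hat a\|:=\|a\|$. For $a\in A_c$, Lemma~\ref{Injective} shows that $E(a)\in A_c$ and $\|D(\hat a)\|=\|E(a)\|\leq\|\hat a\|$. Thus $C$ is a twisted groupoid C*-algebra.

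\eqref{MainSummable} By \eqref{Dense}, $\Psi(N)\subseteq\cl(N_c(\Sigma;G))$. As $N$ is closed, it is enough to show that each $\phi\in N_c(\Sigma;G)$ lies in $\Psi(N)$. Let $K=q(\csupp(\phi))$ and write $\phi=\hat n_1+\dots+\hat n_k$ as in Lemma~\ref{Surjective}, noting that each $n_i\in A_c$. Then $\widehat{n_i^*n_j}=\hat n_i^*\hat n_j$ vanishes outside $q^{-1}(K^{-1}K)\subseteq q^{-1}(G^{(0)})$, so it is fixed by $D$. Lemma~\ref{Injective} now yields $n_i^*n_j=E(n_i^*n_j)\in B$. In the same way, $KK^{-1}\subseteq G^{(0)}$ yields $n_in_j^*\in B$. When $N$ is summable, we can thus add the $n_i$ one at a time without leaving $N$, so $\phi=\Psi(n_1+\dots+n_k)\in\Psi(N)$.

\eqref{MainFaithful} When $E$ is faithful, $\langle c,d\rangle=E(c^*d)$ is a $B$-valued inner product on $A$. Let $H$ be the Hilbert module completion. As $E(c^*a^*ac)\leq\|a\|^2E(c^*c)$, left multiplication defines a *-homomorphism $L$ from $A$ to the adjointable operators on $H$. It is injective, because $L(a)a^*=aa^*$, and hence isometric. As $A_c$ is dense in $A$ and thus in $H$,
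\[\|a\|=\sup\{\|E(c^*a^*ac)\|^{1/2}:c\in A_c\text{ and }\|E(c^*c)\|\leq1\}.\]
By \eqref{Immediate}, $\|E(d)\|=\|D(\hat d)\|_\infty$ for all $d\in A$. So for $a\in A_c$ this supremum is $\|\hat a\|_r$, and hence $C=C^*_r(\Sigma;G)$.
\end{proof}

\begin{remark}
As $E(A_c)$ is dense in $B$, Lemma~\ref{Injective} also shows that $\Psi(B)$ is the diagonal $\cl(D(C_c(\Sigma;G)))$. Moreover, $|\hat a(e)|=\|E(e^*a)\|\leq\|a\|$. So the identity on $C_c(\Sigma;G)$ extends to a contraction $j:C\to C_0(\Sigma)$, and $j(\Psi(a))=\hat a$ for all $a\in A$, as in \cite[Corollary 11.11]{BCLM}.
\end{remark}

\section{Recovering the Twist}\label{sec:Recovery}

With Theorem~\ref{Main} proved, we end by checking that any twist representing $(A,N,E)$ is isomorphic to ours. This applies to the ultrafilter twist of \cite{BCLM}, by Section 11 of that paper. It also shows that we get the original twist back from the semigroup $\cl(N_c(\Sigma';G'))$ in any twisted groupoid C*-algebra, which is a Cartan semigroup by \cite[Proposition 3.3]{BCLM}.

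In this section only, we use the following standard facts about a twisted groupoid C*-algebra $C'$ of a twist $q':\Sigma'\twoheadrightarrow G'$ (see \cite[\S2]{BCLM}). The functions in $C_c(\Sigma';G')$ have no common zero, and the identity on $C_c(\Sigma';G')$ extends to a contraction $j:C'\to C_0(\Sigma')$. Restricting to units, $j$ identifies the diagonal of $C'$ with $C_0(\Sigma'^{(0)})$.

\begin{prop}
Suppose $A$ is a twisted groupoid C*-algebra of $q':\Sigma'\twoheadrightarrow G'$, that $N\subseteq\cl(N_c(\Sigma';G'))$ and that $E$ extends $D$. Then there is a $\T$-equivariant isomorphism of topological groupoids $\theta:\Sigma'\to\Sigma$ with $\hat a\circ\theta=j(a)$, for all $a\in A$.
\end{prop}

\begin{proof}
Here $X=\Sigma'^{(0)}$ and $E(a)(x)=j(a)(x)$. For $n\in N$, $a\in A$, $x\in X$ and composable $e,f\in\Sigma'$ with $j(n)(e)\neq0$,
\begin{equation}\label{Model}
(n^*n)(x)=\sup_{\src(g)=x}|j(n)(g)|^2\qquad\text{and}\qquad j(n^*a)(f)=\overline{j(n)(e)}\,j(a)(ef).
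\end{equation}
Indeed, these follow from \eqref{Operations} when $n\in N_c(\Sigma';G')$ and $a\in C_c(\Sigma';G')$, and they pass to limits.

Take $e\in\Sigma'$ with source $x$. As $N=\CC N$ has dense span, some $n\in N$ has $j(n)(e)=1$. Putting $f=x$ in \eqref{Model} shows that $\theta(e):=nx$ lies in $\Sigma$ and that $\hat a(\theta(e))=j(a)(e)$. The functions $\hat a$ separate the points of $\Sigma$, so $\theta$ is well defined and equivariant. It preserves sources by construction, inverses by Corollary~\ref{Homomorphism}, and products by \eqref{OneTerm} and \eqref{Model}. Given any $nx\in\Sigma$, \eqref{Model} provides $e$ with source $x$ and $j(n)(e)\neq0$, and then shows that $|j(n)(e)|=1$. Thus $nx\in\theta(\T e)$, so $\theta$ is surjective.

Certainly $\theta$ is continuous. Conversely, say $\theta(e_i)\to\theta(e)$, so $\phi(e_i)\to\phi(e)$ for all $\phi\in C_c(\Sigma';G')$. Fix $\phi$ with $\phi(e)=1$. Considering its pointwise products with $h\circ q'$, for $h\in C_c(G')$, we see that $q'(e_i)\to q'(e)$. As $q'$ is proper, every subnet of $(e_i)$ has a cluster point $te$ with $t\in\T$, and $\phi(te)=1$ forces $t=1$. So $e_i\to e$. As $\Sigma'$ is Hausdorff, this shows that $\theta$ is injective with continuous inverse.
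\end{proof}

\end{document}
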